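\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sfrac}[2]{{\textstyle\frac{#1}{#2}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ep}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\tw}{\tilde w}
\newcommand{\ab}{\bar a}

\begin{document}

\begin{center}
{\bf \Large Action-angle variables for Coxeter systems on the sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The angular part of the rational Calogero model of a finite reflection
group~$W$ in~$\R^n$ describes a particle in a chamber of the sphere~$S^{n-1}$.
For every $W$ and all positive couplings we find $n{-}1$ commuting constants of
motion in closed form. They are complex-valued, algebraic and free of
singularities. We then construct real action-angle variables, by a convergent
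limit, and prove that they identify the entire phase space analytically
with~$\C^{n-1}$. It follows that two such systems are globally equivalent
precisely when they have the same Coxeter degrees and the same sum of couplings.
The results extend to the full Calogero models, and they generalize the known
description of the dihedral systems on the circle to arbitrary rank.
\end{abstract}

\section{Introduction}
Action-angle variables are the normal form of bounded integrable motion. They
reduce the dynamics to uniform rotations, they are the starting point of
semiclassical quantization, and they reveal whether two systems differ only by
a canonical transformation. The Liouville theorem~\cite{arnold} provides them
near a regular invariant torus. However, it requires a complete set of commuting
constants of motion as an input, and it does not extend the variables to the
whole phase space. For the angular part of the rational Calogero model both
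steps have been missing in general, although this system is known to be
superintegrable.

In this Note we carry out both steps. Let $W$ be a nontrivial finite reflection
group in $\R^n$, $n\ge2$. Its positive roots $\alpha\in R_+$ are normalized to
unit length and carry $W$-invariant couplings $g_\alpha>0$. The Calogero
Hamiltonian~\cite{op} is
\be
H_0=\frac{p^2}{2}+V(x)=\frac{p_r^2}{2}+\frac{\cal I}{r^2}
\qquad\textrm{with}\qquad
V(x)=\sum_{\alpha\in R_+}\frac{g_\alpha^2}{2(\alpha\cdot x)^2},
\label{H0}\ee
where $x=rq$ and $p=p_rq+p_q/r$ with $|q|=1$ and $q\cdot p_q=0$.
The system of interest is its angular part,
\be
{\cal I}=\sfrac12p_q^2+V(q).
\label{ang}\ee
The particle cannot leave the chamber $C=\{x:\alpha\cdot x>0\ \textrm{for all}\
\alpha\in R_+\}$, so the phase spaces of (\ref{H0}) and (\ref{ang}) are
$M=T^*C$ and $\Sigma=T^*(C\cap S^{n-1})$. Our conventions are
$\omega=dp\wedge dx$, $\{p_\mu,x_\nu\}=\delta_{\mu\nu}$ and $X_f=\{f,\cdot\}$,
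so that $\iota_{X_f}\omega=-df$.
The $W$-invariant polynomials are generated by real homogeneous polynomials
$P_1{=}x^2,P_2,\ldots,P_n$ of degrees $d_1{=}2,d_2,\ldots,d_n$. These separate
the points of~$C$ and have a nonzero Jacobian there~\cite{humphreys}.
We allow for reducible groups and for degrees $d_j{=}1$, such as that of a
center of mass. Finally, we abbreviate
\be
J=\sqrt{2{\cal I}}\qquad\textrm{and}\qquad\gamma=\sum_{\alpha\in R_+}g_\alpha .
\ee

For $n{=}2$ the action-angle variables of (\ref{ang}) were computed by
Lechtenfeld, Nersessian and Yeghikyan~\cite{lny}, who pointed to higher rank as
the next problem. Later work produced many constants of motion of~(\ref{ang}),
related its oscillating observables to those of the harmonically confined
model~\cite{hlns,hkl}, and described the algebra of Dunkl angular
momenta~\cite{fh,bfh}. These constants do not commute in general. This is
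harmless for $n{=}3$, where one of them suffices, but the search for a commuting
set at larger~$n$ was listed as an open question in~\cite{cl}, in the quantum
setting. The quantum spectrum was obtained in~\cite{flp}. From its classical
limit, Hakobyan, Lechtenfeld and Nersessian~\cite{hln} inferred the dependence
of $\cal I$ on the actions, eq.~(\ref{main}) below, without constructing these
variables. The known action-angle maps for the $A$-type Calogero and Sutherland
models~\cite{ruij,nekrasov} concern the full systems rather than their angular
parts. To our knowledge, action-angle variables for (\ref{ang}) have not been
given for any irreducible group of rank three or higher.

We shall prove the following three statements, for all $W$ and all $g_\alpha>0$.
\smallskip

\noindent{\bf (A)} {\sl There are algebraic functions $w_j,\tw_j:\Sigma\to\C$,
$j=2,\ldots,n$, given in closed form by (\ref{wf}), (\ref{cramer})
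and~(\ref{embed}) and real-analytic on all of\/~$\Sigma$, such that}
\be
\{w_j,w_k\}=\{\tw_j,\tw_k\}=0,\qquad \{\tw_j,w_k\}=\im\,\delta_{jk},\qquad
J=\gamma+\sum_{j=2}^n d_j\,\tw_jw_j .
\label{A}\ee
{\sl The products $\tw_jw_j$ are $n{-}1$ independent commuting constants of
motion.}
\smallskip

\noindent{\bf (B)} {\sl The limit (\ref{limit}) defines a real-analytic
diffeomorphism $z=(z_2,\ldots,z_n):\Sigma\to\C^{n-1}$. With
$z_j=\sqrt{I_j}\,\ep^{\im\Phi_j}$ one has}
\be
\omega=\sum_{j=2}^n dI_j\wedge d\Phi_j,\qquad
{\cal I}=\frac12\Bigl(\gamma+\sum_{j=2}^n d_jI_j\Bigr)^2,\qquad
I_j\in[0,\infty),\quad\Phi_j\in[0,2\pi).
\label{main}\ee

\noindent{\bf (C)} {\sl Two systems (\ref{ang}) are related by a canonical
diffeomorphism of their phase spaces if and only if they have the same degrees,
counted with multiplicity, and the same~$\gamma$.}
\smallskip

For $n{=}2$ we recover the dihedral systems of~\cite{lny}, except for a factor
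of two in the even case, which affects the relation between the $A_2$ and $G_2$
models claimed there. At the end we shall restore the radial motion and carry
our results over to the $n$-dimensional Calogero models.

\section{Commuting constants of motion}
This Section contains the proof of~(A). We work first with the confined
Hamiltonian
\be
H=H_0+\sfrac12x^2
\ee
on~$M$ and afterwards obtain $J$ as a restriction of~$H$. The sets
$\{H\le\textrm{const}\}$ are compact, so the flow of $H$ is complete.
We split $R_+$ into classes $S$ of roots whose mirrors are related by~$W$, write
$g_S$ for the common coupling in a class, and put
\be
\delta_S(x)=\prod_{\alpha\in S}\alpha\cdot x,\qquad
b_S(x)=\sum_{\alpha\in S}\frac{g_\alpha}{(\alpha\cdot x)^2},
\ee
so that $\gamma=\sum_Sg_S|S|$ and $2V=\sum_Sg_Sb_S$. The reflection $s_\alpha$
changes the sign of $\delta_S$ if $\alpha\in S$ and preserves $\delta_S$
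otherwise.

\subsubsection*{The equilibrium}
The facts in this paragraph are known~\cite{cs,perelomov}, and we recall their
short proofs. For any two invariant functions $g,g'$ on the roots,
\be
\sum_{\alpha\ne\alpha'\in R_+}
\frac{g_\alpha g'_{\alpha'}\,(\alpha\cdot\alpha')}
{(\alpha\cdot x)(\alpha'\cdot x)}=0 ,
\label{cross}\ee
because multiplication by $\prod_{\alpha\in R_+}\alpha\cdot x$ turns this sum
into an anti-invariant polynomial of degree less than~$|R_+|$. Therefore
\be
H=\gamma+\sfrac12p^2+\sfrac12(\nabla U)^2\qquad\textrm{with}\qquad
U=\sfrac12x^2-\sum_{\alpha\in R_+}g_\alpha\log(\alpha\cdot x).
\ee
The function $U$ is strictly convex on $C$ and diverges at the walls and at
infinity, so it has a unique critical point~$x_0$. Hence $H\ge\gamma$, with
equality only at $m_0=(x_0,0)$. The small oscillations obey
$\delta\ddot x=-\Omega^2\delta x$, where $\Omega>0$ is the Hessian of $U$
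at~$x_0$. Now
\be
\nabla U\cdot\nabla P_j=d_jP_j-\sum_{\alpha\in R_+}g_\alpha
\frac{\alpha\cdot\nabla P_j}{\alpha\cdot x},
\ee
and the last sum is an invariant polynomial of degree $d_j{-}2$. In the
coordinates~$P_j$, ordered by degree, the vector field $\nabla U$ is thus
triangular with diagonal entries~$d_j$. Its linearization at $x_0$ is $\Omega$,
so the eigenvalues of $\Omega$ are $d_1,\ldots,d_n$. Finally, we take the scalar
product of $\nabla U(x_0)=0$ with $\nabla\log\delta_S$ and use (\ref{cross}) to
get
\be
b_S(x_0)=|S| .
\label{bS}\ee

\subsubsection*{Oscillating functions}
Consider the Dunkl operators and the exchange operator
\be
\hat y_\mu=-\im\hbar\,\pa_\mu+\im\sum_{\alpha\in R_+}
\frac{g_\alpha\alpha_\mu}{\alpha\cdot x}\,s_\alpha
\qquad\textrm{and}\qquad
B=\sum_{\alpha\in R_+}\frac{g_\alpha}{(\alpha\cdot x)^2}\,s_\alpha .
\ee
We take from~\cite{dunkl,heckman} that the $\hat y_\mu$ commute, transform as a
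vector under~$W$ and satisfy
$\sfrac12\hat y^2=-\sfrac12\hbar^2\nabla^2+V-\sfrac12\hbar B$.
Their classical limits $y_\mu$ arise by replacing $-\im\hbar\pa_\mu$
with~$p_\mu$. They act on functions of $(x,p)$, with $s_\alpha$ reflecting both
arguments. The above relations at order $\hbar^0$, together with
$[\hat y^2,\hat y_\mu]=0$ at order $\hbar^1$, give
\be
[y_\mu,y_\nu]=0,\qquad \sfrac12y^2=H_0,\qquad
\{H_0,y_\mu\}=\sfrac{\im}{2}[B,y_\mu],
\label{lax}\ee
where the Poisson bracket acts on the coefficient functions in~$y_\mu$. The last
relation is the Lax equation of~\cite{bcs}, derived as in~\cite{chalykh}. From
$s_\alpha x_\mu=(x_\mu-2\alpha_\mu\,\alpha\cdot x)s_\alpha$ one finds
$y_\mu=p_\mu-\frac{\im}{2}[B,x_\mu]$ and $[y_\mu,x_\nu]=[y_\nu,x_\mu]$.
Consequently, the components of
\be
A_\tau=x\cos\tau+y\sin\tau
=\sfrac12\ep^{\im\tau}(x-\im y)+\sfrac12\ep^{-\im\tau}(x+\im y)
\ee
commute, and the operator ${\cal D}=X_H-\frac{\im}{2}B$ obeys
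$[{\cal D},x]=y$ and $[{\cal D},y]=-x$, i.e.\ $[{\cal D},A_\tau]=\pa_\tau A_\tau$.

Let $Q$ be one of the polynomials $P_j$ or $\delta_S$, and apply $Q(A_\tau)$ to
the constant function~$1$. The result $u_\tau=Q(A_\tau)1$ is a phase-space
function which transforms under $W$ like~$Q$. The invariant function
$b=\sum_Sb_S$ commutes with $x$ and $y$, and ${\cal D}1=-\frac{\im}{2}b$, so
${\cal D}u_\tau=\pa_\tau u_\tau-\frac{\im}{2}b\,u_\tau$. On the other hand,
$Bu_\tau$ equals $b\,u_\tau$ for $Q=P_j$ and $(b-2b_S)u_\tau$ for $Q=\delta_S$.
Hence,
\be
\{H,u_\tau\}=\pa_\tau u_\tau\quad\textrm{for}\ Q=P_j,\qquad
\{H,u_\tau\}=\pa_\tau u_\tau-\im b_Su_\tau\quad\textrm{for}\ Q=\delta_S .
\label{evol}\ee
Let $x(\tau)$ be the trajectory of $H$ with initial data $(x,p)\in M$. Since
$u_0=Q(x)$, integration of (\ref{evol}) along this trajectory yields
\be
P_j(A_\tau)1=P_j\bigl(x(\tau)\bigr),\qquad
\delta_S(A_\tau)1=\delta_S\bigl(x(\tau)\bigr)\,
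\exp\Bigl(\im\int_0^\tau\!b_S\bigl(x(t)\bigr)\,dt\Bigr),
\label{solve}\ee
with the left-hand sides evaluated at the initial point. These left-hand sides
are trigonometric polynomials in~$\tau$, of degrees at most $d_j$ and $|S|$. In
particular, we recover the known $2\pi$-periodicity of the motion. The
coefficients of $\ep^{\im d_j\tau}$ and $\ep^{\im|S|\tau}$ are, up to powers
of two,
\be
w_j=P_j(x-\im y)\,1\qquad\textrm{and}\qquad f_S=\delta_S(x-\im y)\,1 .
\label{wf}\ee
Both are explicit polynomials in $x$, $p$ and the $(\alpha\cdot x)^{-1}$. They
are the classical counterparts of the familiar creation operators and shift
operators~\cite{heckman}. By (\ref{evol}) they evolve as
\be
\{H,w_j\}=\im d_jw_j\qquad\textrm{and}\qquad
\{H,f_S\}=\im\bigl(|S|-b_S\bigr)f_S .
\label{rot}\ee
With $a=x+\im p$ and $\ab=x-\im p$, the first of them reads
\be
w_1=\ab^2-2V=x^2-p^2-2V-2\im\,x\cdot p .
\label{w1}\ee

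\subsubsection*{Absence of zeros}
We shall have to divide by $f_S$ and by a Jacobian of the~$w_j$. The following
remark shows that this is allowed everywhere on~$M$. Suppose that
$u(\tau)=\sum_{|k|\le m}u_k\ep^{\im k\tau}$ has no real zeros and winds $m$
times around the origin as $\tau$ runs from $0$ to~$2\pi$. By the argument
principle, the polynomial $\sum_ku_k\eta^{k+m}$ then has $2m$ zeros in the disc
$|\eta|<1$, and so $u_m\ne0$. If $u$ depends continuously on a point of the
connected space $M$ and never has a real zero, it suffices to compute the
winding number at~$m_0$.

First take $u=\delta_S(A_\tau)1$. By (\ref{solve}) it has no real zeros, and by
(\ref{bS}) its winding number at $m_0$ is~$|S|$. Therefore
\be
f_S\ne0\qquad\textrm{everywhere on}\ M .
\label{fne0}\ee
Next, with $\pa/\pa\ab_\mu=\frac12(\pa/\pa x_\mu+\im\,\pa/\pa p_\mu)$, take
\be
u(\tau)=\det({\sf A}+\im{\sf B}),\qquad\textrm{where}\quad
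{\sf A}_{j\mu}=\frac{\pa P_j(x(\tau))}{\pa x_\mu},\quad
{\sf B}_{j\mu}=\frac{\pa P_j(x(\tau))}{\pa p_\mu}.
\ee
This is a trigonometric polynomial of degree at most $m=\sum_jd_j$, and $u_m$ is
a nonzero constant times $\det(\pa w_j/\pa\ab_\mu)$. Since the flow is
canonical, the real functions $P_j(x(\tau))$ Poisson-commute and have
independent differentials. Thus ${\sf AB}^T={\sf BA}^T$ and
\be
({\sf A}+\im{\sf B})({\sf A}+\im{\sf B})^\dagger={\sf AA}^T+{\sf BB}^T>0,
\ee
so $u$ has no real zeros. At $m_0$ the linearized flow gives
\be
u(\tau)=\det\Bigl(\frac{\pa P_j}{\pa x_\mu}(x_0)\Bigr)\,
\prod_{j=1}^n\Bigl(\cos d_j\tau+\frac{\im}{d_j}\sin d_j\tau\Bigr),
\ee
whose winding number is~$m$. We conclude that
\be
\det\bigl(\pa w_j/\pa\ab_\mu\bigr)\ne0\qquad\textrm{everywhere on}\ M .
\label{jac}\ee

\subsubsection*{Complex canonical coordinates}
The central object of our construction is the rational one-form
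\be
\beta=\sfrac12\,a\cdot d\ab+\sfrac12\,dV-\sum_Sg_S\,\frac{df_S}{f_S},
\label{beta}\ee
which is regular on $M$ by~(\ref{fne0}). Clearly $d\beta=\im\omega$. The
equations of motion give $\{H,\ab\}=\im\ab+\im\nabla V$, and
$x\cdot\nabla V=-2V$. So the first two terms of $\beta$ contribute
$\frac{\im}{2}(x^2{+}p^2)-\im V$ to $\beta(X_H)$. By (\ref{rot}), the last term
contributes $2\im V-\im\gamma$. Together,
\be
d\beta=\im\omega\qquad\textrm{and}\qquad\beta(X_H)=\im(H-\gamma).
\label{betaH}\ee
Furthermore, we have the identities (see Appendix)
\be
\{w_j,w_k\}=0\qquad\textrm{and}\qquad\beta(X_{w_j})=0 .
\label{key}\ee
By (\ref{jac}), the $n$ complex vectors $X_{w_j}$ are independent at every
point. The covectors which annihilate them form an $n$-dimensional space. By
(\ref{key}) this space is spanned by the $dw_k$ and contains~$\beta$. Hence
\be
\beta=\sum_{j=1}^n\tw_j\,dw_j
\label{betaw}\ee
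with unique coefficients~$\tw_j$. Evaluating both sides on $\pa/\pa\ab_\mu$, we
obtain them from the linear system
\be
\sum_{j=1}^n\tw_j\,\frac{\pa w_j}{\pa\ab_\mu}
=\frac{a_\mu}{2}+\frac14\frac{\pa V}{\pa x_\mu}
-\sum_S\frac{g_S}{f_S}\frac{\pa f_S}{\pa\ab_\mu},\qquad\mu=1,\ldots,n .
\label{cramer}\ee
Cramer's rule expresses the $\tw_j$ as rational functions of $(x,p)$, which have
no poles on $M$ by (\ref{fne0}) and~(\ref{jac}). Inserting (\ref{betaw}) into
(\ref{betaH}) and using (\ref{rot}), we arrive at
\be
\im\omega=\sum_{j=1}^nd\tw_j\wedge dw_j\qquad\textrm{and}\qquad
H=\gamma+\sum_{j=1}^nd_j\,\tw_jw_j .
\label{darboux}\ee
As an illustration, the same formulae applied to a single root on the line give
\be
f=\ab+\frac gx,\qquad w=\ab^2-\frac{g^2}{x^2},\qquad \tw=\frac{a-g/x}{4f},
\qquad 2\tw w=\frac{p^2}{2}+\frac12\Bigl(x-\frac gx\Bigr)^2=H-g .
\ee

\subsubsection*{Restriction to the sphere}
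By (\ref{w1}), the equation $w_1=0$ is equivalent to $p_r=0$ and $r^2=J$. Its
solution set is therefore the image of the embedding
\be
\Sigma\to M,\qquad
(q,p_q)\mapsto(x,p)=\bigl(\sqrt J\,q\,,\ p_q/\sqrt J\bigr).
\label{embed}\ee
Under this map $p\cdot dx$ pulls back to $p_q\cdot dq$, and $H$ pulls back
to~$J$. We may thus identify $\Sigma$, with its own symplectic form, with
$\{w_1{=}0\}$. It contains $m_0$, because (\ref{rot}) forces all $w_j$ to vanish
at a fixed point.

On $\Sigma$ the terms with $j{=}1$ drop out of (\ref{betaw}) and
(\ref{darboux}). Since $\omega$ is nondegenerate on~$\Sigma$, the remaining
$2(n{-}1)$ differentials $dw_j$ and $d\tw_j$ form a basis of the complexified
cotangent space at every point. Inverting $\omega$ in this basis gives the
brackets~(\ref{A}). The products $\tw_jw_j$ then commute with each other and
with~$J$. Their differentials are independent on the dense open set where
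$w_2\cdots w_n\ne0$. This proves~(A).

\section{Action-angle variables}
In general $\tw_j$ is not the complex conjugate of $w_j$, so the products
$\tw_jw_j$ need not be real. In this Section we pass to real variables and prove
(B) and~(C). The idea is to contract the phase space towards the equilibrium,
where the system is harmonic, by a flow which merely rescales $\omega$
and~$J{-}\gamma$. For a circle action with a proper generator and a single fixed
point, the existence of some smooth linearizing map follows from Karshon and
Tolman~\cite[Prop.~2.8]{kt}, whose proof combines a rescaling with partitions of
unity and Moser's deformation method. The form $\beta$ allows us to do without
these last two tools and to obtain a definite analytic map.

\subsubsection*{The scaling flow}
On $\Sigma$ we have $x\cdot p=0$, so the imaginary part of (\ref{beta}) becomes
\be
\lambda={\rm Im}\,\beta=p_q\cdot dq-d\Theta
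\qquad\textrm{with}\qquad\Theta=\sum_Sg_S\arg f_S .
\ee
The function $\Theta$ has an analytic branch on the contractible space~$\Sigma$.
We define a vector field $Y$ by $\iota_Y\omega=\lambda$. Explicitly,
\be
Y=p_q\cdot\frac{\pa}{\pa p_q}+\{\Theta,\,\cdot\,\},
\label{Y}\ee
which has algebraic coefficients. From (\ref{A}) and (\ref{betaw}) we get
$d\lambda=\omega$ and $Y(J)=\lambda(X_J)=J-\gamma$. The flow $\psi_s$ of $Y$
therefore obeys
\be
\psi_s^*\omega=\ep^s\omega\qquad\textrm{and}\qquad
(J-\gamma)\circ\psi_s=\ep^s(J-\gamma).
\label{scale}\ee
The sets $\{J\le\textrm{const}\}$ are compact, and $J{=}\gamma$ only at~$m_0$.
Hence $\psi_s$ exists for all real~$s$, and $\psi_{-s}$ contracts every compact
set to $m_0$ as $s\to\infty$.

Let us expand $Y$ around~$m_0$. By (\ref{A}), the functions $w_j$, $\bar w_j$
and $\tw_j$ are eigenfunctions of $X_J$ with eigenvalues $\im d_j$, $-\im d_j$
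and $-\im d_j$. So they vanish at~$m_0$, and their differentials there are
eigenvectors of the linearized flow. The $dw_j$ are independent and all $d_j$
are positive, so the $dw_j$ and $d\bar w_j$ form a basis. Thus the $w_j$ are
local complex coordinates near~$m_0$, and
\be
\tw_j=\sum_{k=2}^nh_{jk}\bar w_k+O(|w|^2),\qquad\textrm{where}\quad
h_{jk}=0\quad\textrm{unless}\quad d_j=d_k .
\ee
The quadratic part of $J-\gamma$ is $\sum_{j,k}d_jh_{jk}w_j\bar w_k$. It is real
and positive definite, being the restriction of the quadratic part of
$H{-}\gamma$. Hence the constant matrix $h$ is Hermitian and positive. We
normalize the $w_j$ by setting
\be
\zeta_k=\sum_{j=2}^n(h^{1/2})_{jk}\,w_j ,
\ee
which for distinct degrees is just $\zeta_k=\sqrt{h_{kk}}\,w_k$. Then
$\beta=\sum_j\bar\zeta_jd\zeta_j$ up to terms with coefficients of order
$|\zeta|^2$, and it follows that
\be
\omega|_{m_0}=-\im\sum_jd\bar\zeta_j\wedge d\zeta_j,\quad\
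J-\gamma=\sum_jd_j|\zeta_j|^2+O(|\zeta|^3),\quad\
Y(\zeta_j)=\sfrac12\zeta_j+O(|\zeta|^2).
\label{local}\ee

\subsubsection*{The canonical transformation}
We now define
\be
z_j=\lim_{s\to\infty}\ep^{s/2}\,\zeta_j\circ\psi_{-s}.
\label{limit}\ee
This is the classical Poincar\'e--Koenigs linearization of a vector field at a
node, and its convergence is easy to verify. Collect the real and imaginary
parts of the $\zeta_j$ in a vector $\xi$. By (\ref{local}), the backward flow is
$d\xi/ds=-\frac12\xi+\rho(\xi)$ with an analytic $\rho=O(|\xi|^2)$. We continue
this equation to complex $\xi$ in a ball so small that
$|\rho(\xi)|\le\frac16|\xi|$. There $|\xi(s)|\le\ep^{-s/3}|\xi(0)|$, and so
\be
\frac{d}{ds}\bigl(\ep^{s/2}\xi(s)\bigr)=\ep^{s/2}\rho\bigl(\xi(s)\bigr)
=O\bigl(\ep^{-s/6}|\xi(0)|^2\bigr).
\ee
The limit thus converges uniformly on the complex ball. Near $m_0$ it is
therefore real-analytic and satisfies $z=\zeta+O(|\zeta|^2)$, so it maps a
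neighborhood $\cal U$ of $m_0$ diffeomorphically onto a ball around the origin.
Every point enters $\cal U$ under $\psi_{-s}$, so the limit exists on all
of~$\Sigma$, and
\be
z=\ep^{s/2}\,z\circ\psi_{-s}\qquad\textrm{for all}\ s\in\R .
\label{conj}\ee
Any compact set is carried into $\cal U$ for large~$s$. Hence (\ref{conj}) shows
that $z$ is analytic, injective and a local diffeomorphism everywhere. Its image
contains a ball and is invariant under dilations, so it is all of~$\C^{n-1}$.

It remains to express $\omega$ and $J$ in the coordinates~$z$. By (\ref{scale})
and (\ref{conj}), both $\omega$ and $J-\gamma$ get multiplied by $t^2$ under
$z\mapsto tz$, $t>0$. Letting $t\to0$, we see that $\omega$ has constant
coefficients and that $J-\gamma$ equals its quadratic Taylor polynomial. These
are known from (\ref{local}), and so
\be
\omega=-\im\sum_{j=2}^nd\bar z_j\wedge dz_j\qquad\textrm{and}\qquad
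J=\gamma+\sum_{j=2}^nd_j|z_j|^2
\ee
hold exactly on the whole phase space. Putting $I_j=|z_j|^2$ and
$\Phi_j=\arg z_j$ gives (\ref{main}), which proves~(B). The real actions $I_j$
are analytic everywhere, and only the angle $\Phi_j$ is undefined where $I_j=0$.

\subsubsection*{Equivalence of different systems}
If two systems share the degrees and $\gamma$, we label their degrees alike and
compose the map (\ref{limit}) of the first with the inverse map of the second.
This is an analytic canonical diffeomorphism which identifies the two
Hamiltonians. Conversely, any such identification preserves the dimension, the
minimal energy $\frac12\gamma^2$ and the frequencies
$\gamma d_2,\ldots,\gamma d_n$ of the small oscillations around the minimum. So
it preserves $\gamma$ and the degrees. This proves~(C).

In particular, each two-coupling family contains only a one-parameter family of
inequivalent systems. For $F_4$ only the sum of the two couplings matters. For
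$B_n$ only $g_1+(n{-}1)g_2$ matters, where $g_1$ belongs to the $n$ coordinate
mirrors. Different groups can also give the same system. For instance,
$A_3\times G_2$ and $B_3\times A_2$ both have the degrees $(2,2,3,4,6)$, so their
angular models on $S^4$ are globally equivalent whenever their values of
$\gamma$ agree.

The local equivalence to a free particle found in~\cite{lny} generalizes as
well. Let $m$ be the greatest common divisor of $d_2,\ldots,d_n$. After a
unimodular change of the action-angle variables and a shift,
$\tilde I=J/m\in[\gamma/m,\infty)$ is one of the actions, and
${\cal I}=\frac12m^2\tilde I^2$. Locally this is a free particle on a circle,
accompanied by $n{-}2$ frozen degrees of freedom.

\subsubsection*{Dihedral systems}
For $W=I_2(k)$ we have $d_2=k$ and a single action $I=\tw_2w_2=(J-\gamma)/k$. In
the notation of~\cite{lny}, the couplings are $\alpha_0$ for odd~$k$ and
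$\alpha_1,\alpha_2$ for $k=2k'$. Then (\ref{main}) becomes
\be
{\cal I}=\sfrac12k^2(I+\alpha_0)^2\quad(k\ \textrm{odd}),\qquad
{\cal I}=\sfrac12{k'}^2(2I+\alpha_1+\alpha_2)^2\quad(k=2k').
\label{dih}\ee
The first expression agrees with~\cite{lny}. The second one appears there with
$I$ in place of $2I$, and the accompanying angle advances only by $\pi$ per
cycle. The factor of two can be confirmed at $\alpha_1{=}\alpha_2$, where the
even potential is a translate of the odd-type one, so that the two expressions
in (\ref{dih}) must coincide.

As a consequence, the $A_2$ and $G_2$ systems with $\alpha_0=\alpha_1{+}\alpha_2$
are {\it not\/} globally equivalent, contrary to the statement in~\cite{lny}.
Their small oscillations have the frequencies $3\gamma$ and $6\gamma$. Away from
the equilibria they are related by the two-to-one canonical map
$(I,\Phi)\mapsto(I/2,2\Phi)$.

\subsubsection*{Quantization}
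It is instructive to compare (\ref{main}) with the quantum model, in which
$g_\alpha^2$ is replaced by $g_\alpha(g_\alpha{-}\hbar)$. Its spectrum
is~\cite{flp}
\be
E=\sfrac12\ell\bigl(\ell+\hbar(n{-}2)\bigr)\qquad\textrm{with}\qquad
\ell=\gamma+\hbar\sum_{j=2}^nd_jk_j,\quad k_j=0,1,2,\ldots\ .
\ee
We impose the Bohr-Sommerfeld conditions $I_j=\hbar(k_j{+}\frac12)$ and make the
Langer replacement $g_\alpha\to g_\alpha{-}\frac\hbar2$. Since
$\sum_{j=2}^nd_j=|R_+|+n-2$, this gives $J=\ell+\frac\hbar2(n{-}2)$. The
semiclassical levels $\frac12J^2$ thus reproduce the exact ones, including their
degeneracies, up to the overall constant $\frac18\hbar^2(n{-}2)^2$.

\section{Extension to $n$-dimensional systems}
The map (\ref{limit}) does not involve the radial pair $(r,p_r)$. Extending it
by the identity on this pair, we bring the Calogero model with any central
potential $v(r)$ to the form
\be
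H_0+v(r)=\frac{p_r^2}{2}
+\frac{1}{2r^2}\Bigl(\gamma+\sum_{j=2}^nd_jI_j\Bigr)^2+v(r),
\label{radial}\ee
valid on all of~$M$. Hence the real functions $H_0{+}v,I_2,\ldots,I_n$ form a
complete commuting set, and the variables separate for any number of particles.
The remaining radial problem was solved in~\cite{hlnsy} for the oscillator and
Coulomb potentials, in flat space as well as on spheres and hyperboloids. The
action-angle proof of superintegrability of these models in~\cite{hln} takes
(\ref{main}) as its input, which (B) now supplies.

The classification also carries over. If two models share the degrees and
$\gamma$, then (\ref{radial}) gives a canonical diffeomorphism which
simultaneously identifies their conformal generators $H_0$, $rp_r$ and
$\frac12r^2$. Conversely, such a map identifies the confined Hamiltonians~$H$,
and therefore their minimal values $\gamma$ and their frequencies~$d_j$.

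For the confined model we can say more. It was left out of the proof of
Liouville integrability for all root systems in~\cite{ks}. Here,
eq.~(\ref{darboux}) provides it with $n$ commuting rational constants of motion
$\tw_jw_j$ without poles on~$M$. Moreover, the proof of (B) used only the
relations (\ref{betaw}) and (\ref{darboux}), the compactness of the sublevel sets
and the unique nondegenerate minimum. All of these hold for $H$ on $M$, with
$j=1,\ldots,n$ and
\be
Y=\frac12\Bigl(x\cdot\frac{\pa}{\pa x}+p\cdot\frac{\pa}{\pa p}\Bigr)
+\{\Theta,\,\cdot\,\} .
\ee
The corresponding limit (\ref{limit}) is then an analytic canonical
diffeomorphism $z':M\to\C^n$, in terms of which
\be
H=\gamma+\sum_{j=1}^nd_j\,|z'_j|^2 .
\ee
Up to the constant $\gamma$, the confined Calogero model of any finite
reflection group is therefore {\it globally\/} equivalent to the anisotropic
oscillator with frequencies $d_1,\ldots,d_n$. A trap of any other strength
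reduces to this case by a canonical rescaling of $x$ and~$p$.

\subsection*{Conclusion}
We have constructed global action-angle variables for the angular Calogero model
of every finite reflection group and classified these models up to canonical
equivalence. The mirrors enter the result only through the degrees, and the
couplings only through their sum. The whole construction rests on the
one-form~(\ref{beta}). Its expansion in the $dw_j$ yields commuting constants of
motion in closed form, while its imaginary part defines the flow which produces
the real actions and angles.

Two questions remain open. Our closed-form constants of motion are
complex-valued, and for $n\ge3$ we obtain the real actions as a limit rather
than as elementary expressions. We do not know whether real algebraic actions
exist. Furthermore, our constants of motion are not given as polynomials in the
momenta. They therefore do not settle the quantum problem of~\cite{cl}, which
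asks for commuting polynomials in the Dunkl angular momenta.

\subsection*{Appendix: Proof of the identities (\ref{key})}
We reduce the claim to the unconfined model, where it can be checked on widely
separated particles, as in Moser's proof of involutivity~\cite{moser}. Define
\be
F_j=P_j(y)\,1,\qquad k_S=\delta_S(y)\,1,\qquad
\beta_0=-\im\,x\cdot dp-\sum_Sg_S\frac{dk_S}{k_S}.
\ee
The substitution $\sigma:(x,p)\mapsto(x,p+\im x)$ acts on rational functions and
preserves their Poisson brackets. Because $x-\im y=-\im(y+\im x)$, and in view
of~(\ref{w1}),
\be
w_j=(-\im)^{d_j}\sigma^*F_j,\qquad f_S=(-\im)^{|S|}\sigma^*k_S,\qquad
\beta=\sigma^*\beta_0-\sfrac14dw_1 .
\ee
It is therefore enough to show that the rational functions $\{F_j,F_k\}$ and
\be
G_j=\beta_0(X_{F_j})
=\im\,x\cdot\frac{\pa F_j}{\pa x}-\sum_Sg_S\frac{\{F_j,k_S\}}{k_S}
\ee
vanish identically.

We first check that they are conserved by~$H_0$. By (\ref{lax}), the operator
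$X_{H_0}-\frac{\im}{2}B$ commutes with~$y$. The computation leading to
(\ref{evol}) now gives
\be
\{H_0,F_j\}=0\qquad\textrm{and}\qquad\{H_0,k_S\}=-\im b_Sk_S .
\ee
So $\{F_j,F_k\}$ is conserved by the Jacobi identity. Next,
$\beta_0(X_{H_0})=\im\,x\cdot\nabla V+2\im V=0$ and $d\beta_0=\im\omega$, so the
Lie derivative of $\beta_0$ along $X_{H_0}$ equals $-\im\,dH_0$. Since $X_{H_0}$
commutes with $X_{F_j}$, we find
\be
\{H_0,G_j\}=-\im\,dH_0(X_{F_j})=-\im\,\{F_j,H_0\}=0 .
\ee

Now choose a closed ball $K\subset C$ and a smaller concentric open ball~$K'$.
Consider a trajectory of $H_0$ with $p(t_0)\in K'$ and $x(t_0)/t_0\in K'$. As
long as $p(t)$ stays in~$K$, convexity keeps $x(t)/t$ in~$K$, and the force is
$O(t^{-3})$. The total change of $p$ is then $O(t_0^{-2})$. For sufficiently
large $t_0$, both $p(t)$ and $x(t)/t$ therefore remain in $K$ for all $t\ge t_0$.

The differences $F_j-P_j(p)$ and $k_S-\delta_S(p)$ are polynomials in $p$ and the
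$(\alpha\cdot x)^{-1}$, and each of their terms contains at least one factor
$(\alpha\cdot x)^{-1}$. Along our trajectory $k_S=\delta_S(p)+O(t^{-1})$ thus
stays away from zero, while $x\cdot\pa F_j/\pa x$, $\{F_j,k_S\}$ and
$\{F_j,F_k\}$ are all $O(t^{-1})$. The conserved quantities $\{F_j,F_k\}$ and
$G_j$ tend to zero, so they vanish on an open set of initial data. Being
rational, they vanish identically, and (\ref{key}) follows.

\end{document}
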